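# Optimal Streaming Codes for Long Cascades of Erasure Channels without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how fast a stream of rate $R$ can cross a long cascade of packet erasure links when no node receives feedback. Speed is measured by the information velocity, the number of links crossed per slot of delay. For independent erasures of probability $p$, retransmission with instantaneous acknowledgments is known to attain $1-p/(1-R)$. We construct codes without feedback that approach this velocity, using a packet size that does not depend on the number of links, and we show that no code is faster. The result extends, with a variational formula, to Gilbert–Elliott and Fritchman links. For independent erasures and any fixed alphabet, we prove that the velocity without feedback is strictly smaller, and that it equals $1-p-\Theta(R)$ at low rates. Consequently, $m$ bits can cross $L$ binary erasure channels at the single-bit velocity $1-p$ whenever $m=o(L)$, but not when $m$ grows linearly in $L$.

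## I. Introduction

Remote control, vehicle platooning and sensing along pipelines all carry a continuous stream of data over many short hops. Every hop loses some packets, and data that arrive late are of little use. The time spent on repairing losses accumulates from hop to hop.

Automatic repeat request (ARQ) keeps this time small, but it needs a prompt return channel on every hop. Forward error correction (FEC) needs no return channel. However, a relay that decodes a block before forwarding it holds the data for a whole block, and blocks must be long if the rate is high and the route is reliable. We ask whether this extra delay is an unavoidable cost of working without feedback.

### A. Motivation of Studying Long Cascades

The exact tradeoff between rate, delay and error probability appears intractable even for one statistical erasure link. Over a long cascade, the delay grows in proportion to the number of links, and the constant of proportionality can be studied on its own. Its reciprocal is the *information velocity*, a notion due to Polyanskiy (see [5]).

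### B. System Model

A source is joined to a destination by $L$ links in series. In each slot, each link carries one packet from an alphabet of size $q$, and either delivers or erases it. The links erase independently of one another. The source produces $R$ packets per slot, and each must be recovered within $T$ slots with vanishing error probability. We let $V_q(R)$ be the largest attainable limit of $L/T$ as $L\to\infty$ with $q$ and $R$ fixed. Section II gives the formal definitions.

### C. Related Work

Fong et al. [1] found optimal streaming codes for one link with burst and arbitrary erasures. Relay networks with a bounded number of erasures per link were studied in [2]–[4].

For random noise, Rajagopalan and Schulman [6] showed that one bit can travel at positive velocity. Ling and Scarlett [7] obtained positive velocity, also for longer messages, from simple recursive codes. Over erasure links, one bit travels at velocity $1-p$.

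Two works are closest to ours. Domanovitz, Philosof and Khina [8] found the velocity $1-p/(1-R)$ for a packet stream forwarded with acknowledgments. Chen and Wang [9] showed that $m$ bits cross $L$ binary erasure channels at velocity $1-p$ without feedback if $m=o(\sqrt L)$. They reached $m=o(L)$ by giving every node the past erasures of the whole network. To our knowledge, the velocity without feedback has remained open for larger messages and for every positive rate.

Linear network coding attains the capacity of a cascade without feedback, and its innovative packets move like customers in a line of queues [10], [11]. This does not by itself give a streaming code with small delay, because a packet that has been mixed with later data cannot be decoded until those data also get through.

### D. Main Contribution

For independent erasures we prove that
$$\lim_{q\to\infty}V_q(R)=1-\frac{p}{1-R},\qquad 1-p-c_pR\le V_q(R)<1-\frac{p}{1-R}\quad(q\ge2).$$
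We also determine the limit for all finite-state Markov erasures, and we settle the velocity of every message of $o(L)$ bits over binary erasure channels.

The construction takes its plan from [1]. There, a short block code is chosen one vector at a time so that it handles all relevant erasure patterns at once, and its copies are then placed along diagonals. The diagonals in [1] run across the symbol positions of a packet. Ours run across the links, and their slope sets the velocity. There are two steps:

1. Construct a block code in which each link is active only during a short window, and the windows advance along a diagonal. Find a slope at which the block gets through with high probability.
2. Interleave copies of this code periodically, and remove the residual errors by recursive coding as in [7].

The strict upper bound combines a limit on the length of MDS codes with the local modification method of van den Berg and Kesten [13].

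### E. Paper Outline

Section II states the problem and the main results. Section III presents five lemmas, from which Section IV derives the main results. Sections V and VI prove the three key lemmas. Section VII treats a single message, and Section VIII concludes. The remaining proofs are in the appendices.

### F. Notation

Intervals of slots and links contain only integers. We write $Y[1{:}t]=(Y(1),\dots,Y(t))$, $y_+=\max(y,0)$ and $\bar p=1-p$. Entropies are taken to base $q$.

## II. Streaming Codes for Cascades of Erasure Channels

### A. Problem Formulation

Link $i$ joins node $i-1$ to node $i$. Its input in slot $t$ is $X_i(t)$. Its output $Y_i(t)$ equals $X_i(t)$ if $\xi_i(t)=1$, and equals the erasure symbol if $\xi_i(t)=0$.

The processes $\xi_1,\xi_2,\dots$ are independent and identically distributed. Each is a function of a stationary, irreducible, aperiodic, finite-state Markov chain. This includes the Gilbert–Elliott and Fritchman models. We write $\Xi$ for the whole array and assume $C\triangleq\Pr\{\xi_1(1)=1\}>0$. By *independent erasures* we mean that all entries of $\Xi$ are independent and $C=1-p$ with $0<p<1$.

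A packet takes one slot to cross a link. We account for this by giving the label $t$ to physical slot $t+i-1$ of link $i$. A packet received in slot $t$ may then be forwarded in the slot with the same label. A delay of $D$ labels corresponds to a physical delay of $T=L+D$.

### B. Standard Definitions

**Definition 1.** A *streaming code* of rate $R$ and delay $D$ carries independent uniform $q$-ary symbols $s_1,s_2,\dots$, which are independent of $\Xi$. It consists of the following:

1. Source functions that compute $X_1(t)$ from $\{s_j:j\le Rt\}$.
2. Relay functions that compute $X_{i+1}(t)$ from $Y_i[1{:}t]$.
3. Decoding functions that compute $\hat s_j$ from $Y_L[1{:}\lceil j/R\rceil+D]$.

Its error probability is $\sup_j\Pr\{\hat s_j\ne s_j\}$.

**Definition 2.** The *information velocity* $V_q(R)$ is the supremum of $\liminf_L L/(L+D_L)$ over sequences of streaming codes, one for each $L$, with delays $D_L$ and error probabilities tending to zero. It is zero if there is no such sequence.

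**Definition 3.** Let $I$ be an interval of slots and $B$ an interval of links. A *path* is a nondecreasing map $\pi:I\to B$, and its *cost* is $\sum_{t\in I}\xi_{\pi(t)}(t)$. The least cost is denoted by $\Phi(I,B)$, and a path attaining it is a *geodesic*. We write $\Phi(n,h)=\Phi([1,n],[1,h])$.

A path describes a cut of the network in space and time. Enlarging $B$ cannot increase $\Phi(I,B)$, and adding one slot to $I$ increases it by $0$ or $1$. Define
$$\varphi(x)\triangleq\inf_{h\ge1}\frac{\mathbb E\,\Phi(\lceil xh\rceil,h)}{h},\qquad d(R)\triangleq\sup_{x\ge0}\Big(x-\frac{\varphi(x)}{R}\Big).\tag{1}$$
Transforms of this kind are familiar from tandem queues [14]. The following standard facts are proved in Appendix C.

**Proposition 1.** If $n_h/h\to x$, then $\mathbb E|\Phi(n_h,h)/h-\varphi(x)|\to0$. The function $d$ is finite and continuous on $(0,C)$.

For independent erasures, Seppäläinen [12] computed the limit:
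$$\varphi(x)=\big(\sqrt{\bar p x}-\sqrt p\big)_+^2 .\tag{2}$$
Substituting $y=\sqrt{\bar px}-\sqrt p$ in (1) and maximizing $(y+\sqrt p)^2/\bar p-y^2/R$ gives
$$d(R)=\frac{p}{\bar p-R},\qquad\text{attained at } x^*=\frac{p\bar p}{(\bar p-R)^2}>\frac p{\bar p}.\tag{3}$$

### C. Main Results

**Theorem 1.** Let $0<R<C$. Then $V_q(R)\le1/(1+d(R))$ for every $q\ge2$, even if all nodes know $\Xi$ in advance. Without such knowledge and without feedback,
$$\lim_{q\to\infty}V_q(R)=\frac1{1+d(R)}.$$
For independent erasures this limit equals $1-p/(1-R)$.

**Theorem 2.** Suppose the erasures are independent. There is a constant $c_p$, depending only on $p$, such that for every $q\ge2$ and $0<R<1-p$,
$$1-p-c_pR\ \le\ V_q(R)\ <\ 1-\frac p{1-R}.$$

The right side is at most $1-p-pR$. Hence $V_q(R)=1-p-\Theta(R)$ as $R\to0$, for the binary alphabet as well as for larger ones.

## III. Preliminaries for the Proofs of Theorems 1 and 2

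**Definition 4.** An *$(\ell,n,b,D,\delta)$-block code* carries $b$ bits, held initially by node $0$, across $\ell$ links. It has the following properties:

1. There are offsets $0=o_1\le\dots\le o_\ell=D-n$, and link $i$ is used only in the *window* $(o_i,o_i+n]$.
2. Each relay sends causal functions of what it receives in its incoming window. Node $\ell$ decodes from its incoming window after slot $D$.
3. The code *fails* on an erasure array if some message is decoded incorrectly on that array. The probability of failure is at most $\delta$.

Failure depends only on the erasures inside the windows, and its probability is unchanged by a shift in time. Copies shifted by multiples of $n$ never compete for a slot. The first lemma turns one good block code into streaming codes for arbitrarily long cascades. It adapts the recursion of [7] to links with memory and is proved in Appendix A.

**Lemma 1.** For each integer $N\ge8$ there is an $n_0$, depending only on $N$ and the erasure law, with the following property. Suppose an $(\ell,n,b,D,\delta)$-block code satisfies
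$$n\ge n_0,\qquad \ell\le n^2,\qquad 2^b\ge2N,\qquad\delta\le(2N)^{-8}.$$
Then
$$V_q(R)\ge\frac{\ell}{\ell+D+n}\qquad\text{for all } 0<R<\Big(1-\frac4N\Big)\frac b{n\log_2q}.$$

To construct block codes, consider $k$ customers passing through a line of queues whose servers work only in their windows. The number $r_i(t)$ that have reached node $i$ satisfies $r_0(t)=k$, $r_i(t)=0$ for $t\le o_i$, and
$$r_i(t)=\min\{r_i(t-1)+\xi_i(t),\ r_{i-1}(t)\},\qquad o_i<t\le o_i+n.\tag{4}$$
After the window, $r_i$ stays constant. The next lemma, proved in Appendix B, gives a sufficient condition for all customers to arrive.

**Lemma 2.** We have $r_\ell(o_\ell+n)=k$ whenever
$$\Phi\big((o_i,o_j+n],[i,j]\big)\ge k\qquad\text{for all }1\le i\le j\le\ell.\tag{5}$$

The following two lemmas are proved in Section V. The first says that one code without feedback reproduces (4) on every erasure array. The second supplies the slope of the windows.

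**Lemma 3.** Fix $\ell,n,k$ and the offsets, and let $\log_2q>n(k+1)$. There is a block code with these windows that carries at least $k(\log_2q-n(k+1))$ bits and does not fail on any array satisfying (5).

**Example 1.** Let $\ell=k=2$, $n=3$ and $(o_1,o_2)=(0,1)$. The source sends $z_1,z_2,z_1+z_2$ in slots $1,2,3$. In slots $2,3,4$ the relay sends $z_1,z_2,z_1+z_2$ if it received slot $1$, and $z_2,z_1,z_1+z_2$ otherwise. A header names each combination. If each window has at most one erasure, then (5) holds, the relay can form each packet in time, and the destination decodes.

**Lemma 4.** Let $0<R'<R''<C$, $d=d(R'')$ and $\epsilon>0$. Put
$$n=\lfloor\epsilon\ell\rfloor,\qquad k=\lfloor R'n\rfloor,\qquad o_i=\lfloor d(i-1)\rfloor .$$
Then the probability of (5) tends to $1$ as $\ell\to\infty$.

**Remark 1.** The constant $\epsilon$ is arbitrary. The windows hold back the front of a block just enough for its tail to keep up. The block therefore stays short compared with its travel time, and the wait for decoding adds almost nothing per link.

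Both converses rest on the last lemma, which is proved in Section VI.

**Lemma 5.** Let the source transmit arbitrary functions of a message that is independent of $\Xi$.

1. $H(Y_L[1{:}n]\mid\Xi)\le\mathbb E\,\Phi(n,L)$, even if all nodes know $\Xi$.
2. Suppose the erasures are independent, the relays are as in Definition 1, and $x>p/\bar p$. There is a $\gamma=\gamma(p,q,x)>0$ such that, for all large $L$ and every code,
$$H\big(Y_L[1{:}\lfloor xL\rfloor]\mid\Xi\big)\le(\varphi(x)-\gamma)L.$$

## IV. Proofs of Theorems 1 and 2

### A. The Upper Bounds

Suppose a sequence of streaming codes has vanishing error probability and $D_L\le d'L$ for large $L$. Fix $x>d'$. At least $R(x-d')L-O(1)$ source symbols are decoded by slot $\lfloor xL\rfloor$. Fano's inequality, applied to each of them, gives
$$R(x-d')L-o(L)\le H\big(Y_L[1{:}\lfloor xL\rfloor]\mid\Xi\big).\tag{6}$$
By the first part of Lemma 5, $d'\ge x-\varphi(x)/R$. This also holds trivially for $x\le d'$. Hence $d'\ge d(R)$, which is the upper bound in Theorem 1.

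For Theorem 2, use $x=x^*$ from (3) and the second part of Lemma 5. Either $d'\ge x^*$, or (6) gives $d'\ge d(R)+\gamma/R$. Both lower bounds exceed $d(R)$ and do not depend on the codes. This proves the strict inequality.

### B. Achievability in Theorem 1

Fix $R<R'<R''<C$ and $\epsilon>0$, and choose $N\ge8$ with $(1-4/N)R'>R$. Use the parameters of Lemma 4, with $\ell$ so large that $n\ge n_0$, $\ell\le n^2$, $(1-4/N)k/n>R$, and (5) is violated with probability at most $(2N)^{-8}$.

With these parameters fixed, Lemma 3 gives block codes with $D\le(d(R'')+\epsilon)\ell$ and
$$\liminf_{q\to\infty}\frac b{n\log_2q}\ge\frac kn .$$
For all large $q$, Lemma 1 therefore yields
$$V_q(R)\ge\frac1{1+d(R'')+2\epsilon}.$$
Let $\epsilon\downarrow0$ and $R''\downarrow R$, using the continuity of $d$. Together with (3), this proves Theorem 1. ∎

### C. Achievability in Theorem 2

A small alphabet leaves no room for headers. We use well-separated single symbols instead, as in [9], but only over a stretch of fixed length.

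Let $\mu=p/\bar p$, $\sigma^2=p/\bar p^2$ and $o_i=\lfloor\mu(i-1)\rfloor$. First consider one symbol and windows of length $w\ge2(2+\mu)$. The source repeats the symbol. Each relay sends the latest symbol received in its incoming window, or a fixed symbol if it has received none.

Set $a_0=1$, and let $a_i$ be the first unerased slot of link $i$ at or after $\max(a_{i-1},o_i+1)$. If $a_i\le o_i+w$ for all $i$, then by induction node $i$ holds the correct symbol from slot $a_i$ on.

We have $a_i=\max(a_{i-1},o_i+1)+g_i$, where the $g_i$ are independent geometric variables with mean $\mu$ and variance $\sigma^2$. With $S_i=\sum_{j\le i}(g_j-\mu)$, it follows that
$$a_i-o_i=\max_{j\le i}\,(o_j-o_i+1+g_j+\dots+g_i)\le2+\mu+2\max_{j\le\ell}|S_j|.$$
By Kolmogorov's inequality, the failure probability is at most $16\sigma^2\ell/w^2$.

Now send four symbols using four consecutive shifts of this scheme. The resulting block code has
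$$n=4w,\qquad b=4\lfloor\log_2q\rfloor,\qquad D\le\mu\ell+4w,\qquad\delta\le64\sigma^2\ell/w^2 .$$
Take $N=8$ and $\ell=\lfloor\epsilon_pw^2\rfloor$, where $0<\epsilon_p\le1$ satisfies $64\sigma^2\epsilon_p\le16^{-8}$. Take $w=\lfloor1/(4R)\rfloor$.

Since $\lfloor\log_2q\rfloor>\frac12\log_2q$, the rate condition of Lemma 1 holds. Its other conditions hold once $R$ is below a threshold that depends only on $p$. For such $R$,
$$\frac1{V_q(R)}\le1+\mu+\frac{8w}\ell=\frac1{1-p}+O(R),$$
where the implied constant depends only on $p$. For the remaining rates, the lower bound is trivial after enlarging $c_p$. ∎

## V. Proofs of Lemmas 3 and 4

### A. Proof of Lemma 3

Let $\mathbb F=\mathrm{GF}(2^n)$ and $u=\lfloor(\log_2q)/n\rfloor-k$. The message is a matrix $Z\in\mathbb F^{k\times u}$, which contains $knu\ge k(\log_2q-n(k+1))$ bits. As in [10], a packet is a pair $(g,gZ)$ with a header $g\in\mathbb F^k$. It occupies $n(k+u)\le\log_2q$ bits.

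Let $U_0(t)=\mathbb F^k$, and let $U_i(t)$ be the span of the headers received by node $i$ up to slot $t$. Node $i$ can form $(g,gZ)$ for every $g\in U_i(t)$.

Headers are chosen one at a time, following the method of [1]. In slot $t$ of the window of link $i$, node $i-1$ considers every subset of the headers it has already sent. It lists those spans of subsets that are proper subspaces of $U_{i-1}(t)$. There are at most $2^{n-1}$ of them, and each contains at most a fraction $2^{-n}$ of $U_{i-1}(t)$. The node sends the lexicographically first vector of $U_{i-1}(t)$ that lies in none of them.

Whatever the erasures, $U_i(t-1)$ is the span of one of these subsets. If it is smaller than $U_{i-1}(t)$, the new header therefore lies outside it. Hence $\dim U_i(t)$ obeys (4). Under (5), Lemma 2 gives $U_\ell(D)=\mathbb F^k$, and node $\ell$ recovers $Z$. ∎

### B. Proof of Lemma 4

By (1),
$$\varphi(x)\ge R''(x-d)\qquad\text{for all }x\ge0.\tag{7}$$
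Choose $\eta>0$ with $R''(\epsilon-2d\eta)>R'\epsilon$. Divide the links into consecutive groups of size $g=\lceil\eta\ell\rceil$. If $i$ lies in group $u$ and $j\ge i$ lies in group $v$, then
$$[i,j]\subseteq B_{uv}\triangleq((u-1)g,\,vg],\qquad(o_i,o_j+n]\supseteq I_{uv}\triangleq(o_{ug},\,o_{(v-1)g+1}+n].$$
It thus suffices to show that $\Phi(I_{uv},B_{uv})\ge k$ for all $u\le v\le\lceil1/\eta\rceil$.

Put $y=(v-u+1)\eta$. Then $|B_{uv}|/\ell\to y$ and $|I_{uv}|/\ell\to dy+\epsilon-2d\eta$. By Proposition 1 and (7), in probability,
$$\frac{\Phi(I_{uv},B_{uv})}{\ell}\to y\,\varphi\Big(d+\frac{\epsilon-2d\eta}y\Big)\ge R''(\epsilon-2d\eta)>R'\epsilon .$$
Since $k\le R'\epsilon\ell$ and the number of pairs $(u,v)$ is bounded, the lemma follows. ∎

## VI. Proof of Lemma 5

### A. The Cut Bound

Fix the erasure array, and let $F(i,t)$ be the entropy of $Y_i[1{:}t]$ on that array. Then $F(i,0)=0$, and
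$$F(i,t)\le F(i,t-1)+\xi_i(t),\qquad F(i+1,t)\le F(i,t).\tag{8}$$
The second inequality holds because $Y_{i+1}[1{:}t]$ is a function of $Y_i[1{:}t]$. Applying (8) along a geodesic gives $F(L,n)\le\Phi(n,L)$. Averaging over the array proves the first part.

For the second part, let $n=\lfloor xL\rfloor$. We show that a constant can be saved at a linear number of places along a geodesic.

### B. A Local Loss

We first claim that there is a $\lambda=\lambda(q)>0$ with the following property. If $U$ is a random variable on a set of $q^2$ points and $f_1,\dots,f_{q+2}$ are $q$-ary functions, then
$$\binom{q+2}{2}^{-1}\sum_{a<b}H\big(f_a(U),f_b(U)\big)\le2-\lambda.\tag{9}$$

By compactness, it suffices to exclude the value $2$. That value would make every pair $(f_a,f_b)$ a bijection. Fix a point $u_0$. Each $f_a$ would take the value $f_a(u_0)$ at exactly $q-1$ other points, and these $q+2$ sets would be disjoint. This is impossible because $(q+2)(q-1)>q^2-1$.

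Put $w=q+4$. Call $(i,s)$ *lossy* on an array if, on that array,
$$H\big(Y_{i+1}(s+1),\dots,Y_{i+1}(s+w)\ \big|\ Y_i[1{:}s]\big)\le2-\lambda .$$
In that case
$$F(i+1,s+w)\le F(i,s)+2-\lambda.\tag{10}$$
Call a lossy pair *useful* if every geodesic $\pi$ for $\Phi(n,L)$ satisfies $\pi(s)=i<\pi(s+w+1)$ and has cost at least $2$ on $(s,s+w]$.

Divide the slots into $K=\lfloor n/W\rfloor$ consecutive blocks of length $W$ and a remainder, where $W$ is a large constant chosen below. Let $\Gamma$ be the number of blocks that contain $[s,s+w+1]$ for some useful pair $(i,s)$. Follow a geodesic, using (10) once in each such block and (8) elsewhere. This gives
$$F(L,n)\le\Phi(n,L)-\lambda\Gamma.\tag{11}$$
It remains to bound $\mathbb E\,\Gamma$ from below.

### C. Many Blocks Are Rich

Let $\pi$ be the lexicographically first geodesic. In block $j$, let $a_j$ be its first link, $a_j+h_j$ its last link, and $c_j$ its cost. Then
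$$\sum_j(c_j+ph_j)\le\Phi(n,L)+pL.\tag{12}$$

Put $M=2w+3$. Call a block *rich* if it contains a slot $s$ with $\pi(s)<\pi(s+1)$ such that, within the block, $\pi$ has cost at least $M$ up to $s$ and cost at least $M$ after $s$.

Since $x>p/\bar p$, (2) gives $\varphi(x)+p<\bar px$. Fix $\beta>0$ with
$$\varphi(x)+p<(1-4\beta)\bar px.\tag{13}$$

Call $(j,a)$ *typical* if
$$\sqrt{\bar p|I|}\le\sqrt{p|B|}+\sqrt{\Phi(I,B)+W^{2/3}}\tag{14}$$
for every interval $I$ in block $j$ and every interval $B\subseteq[a,a+W/p]$.

By (1) and (2), $\mathbb E\,\Phi(I,B)\ge(\sqrt{\bar p|I|}-\sqrt{p|B|})_+^2$. Changing all the erasures of one slot changes $\Phi(I,B)$ by at most $1$. McDiarmid's inequality [15] and a union bound show that $(j,a)$ is atypical with probability at most
$$\epsilon_W=W^2(1+W/p)^2e^{-2W^{1/3}} .$$

These events are independent for distinct blocks. For large $L$ we have $L/K\le2W/x$, so the number of nondecreasing sequences $(a_j)$ is at most $\binom{L+K}K\le(e(1+2W/x))^K$. The probability that some such sequence has at least $\beta K$ atypical pairs is at most
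$$\big(2e(1+2W/x)\,\epsilon_W^{\beta}\big)^K .$$
This tends to zero as $L\to\infty$, provided that $W$ is large enough.

Next we claim that, for $W$ large enough, every block that is not rich and has $(j,a_j)$ typical satisfies
$$c_j+ph_j\ge(1-\beta)\bar pW.\tag{15}$$
This is immediate if $h_j>W/p$. Otherwise, split the block into at most three intervals, on each of which $\pi$ either has cost below $2M$ or uses a single link:

- If $c_j<2M$, keep the block whole.
- If $c_j\ge2M$, the middle interval runs from the $M$-th unit of cost to the $M$-th last. The path is constant there because the block is not rich.

On each interval, square (14), taking $B$ to be the range of links visited. The cross term is $O(W^{5/6})$ in both cases. The three ranges have total size at most $h_j+3$, so summing gives $\bar pW\le c_j+ph_j+O(W^{5/6})$. This proves (15). Fix $W$ large enough for both requirements.

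Suppose at most $2\beta K$ blocks are rich and at most $\beta K$ pairs $(j,a_j)$ are atypical. Then (12) and (15) give $\Phi(n,L)+pL\ge(1-4\beta)\bar pKW$. By (13) and Proposition 1, this event has vanishing probability.

Finally, let $G=\lceil2W/(\beta x)\rceil$. Since $\sum_jh_j\le L$, at most $\beta K$ blocks have $h_j>G$. We conclude that
$$\Pr\{\text{at least }\beta K\text{ blocks are rich and have }h_j\le G\}\to1.\tag{16}$$

### D. Modifying a Rich Block

Let $A_{j,a}$ be the event that block $j$ is rich, $a_j=a$ and $h_j\le G$. Let $A'_{j,a}$ be the event that block $j$ contains $[s,s+w+1]$ for a useful pair $(i,s)$ with $i\in[a,a+G]$. The *box* is the set of entries of the array in block $j$ on links $[a,a+G]\cap[1,L]$. We show that every array in $A_{j,a}$ can be changed inside the box into an array in $A'_{j,a}$.

Take $s$ from the definition of a rich block, and put $i=\pi(s)$. Let $J^-$ be the part of the block up to $s$, and let $J^+$ be the part after $s+w$. The costs $M^-$ and $M^+$ of $\pi$ on these parts are both at least $w+3$.

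Make every entry of the box unerased, except that the following are erased:

- link $\pi(t)$ in each slot $t\in J^-\cup J^+$;
- link $i$ in slots $[s+3,s+w]$;
- link $i+1$ in slots $(s,s+w]\setminus S$, where $S$ is a two-element subset of $[s+3,s+w]$.

**Choice of $S$.** There is no feedback, so the observations and transmissions of node $i$ do not depend on $S$. Given $Y_i[1{:}s]$, its $q+2$ transmissions in $[s+3,s+w]$ are functions of the two symbols received in slots $s+1$ and $s+2$. Apply (9) for each value of $Y_i[1{:}s]$ and average. This shows that some $S$ makes $(i,s)$ lossy, and we fix such an $S$.

**The new geodesics.** Let $\Phi$ denote the old minimum cost. Let $\pi'$ use link $i$ on $(s,s+w]$ and follow $\pi$ elsewhere. Its new cost is at most $\Phi-M^--M^++2$.

A path that never meets $\pi$ on $J^+$ has new cost at least $\Phi-M^--w$, which is larger. The same reasoning applies to $J^-$. Hence every new geodesic $\tilde\pi$ meets $\pi$ at some $t_1\in J^-$ and some $t_2\in J^+$. On $[t_1,t_2]$ it stays in the box, and comparison with $\pi'$ shows that its cost there is at most $2$.

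On the other hand, $\tilde\pi$ pays at least $2$ on $(s,s+w]$. If it avoids link $i+1$ in both slots $s+1$ and $s+2$, it pays in both. Otherwise it cannot return to link $i$, and it pays in both slots of $S$.

It follows that $\tilde\pi$ pays nothing in slots $s$ and $s+w+1$, so it agrees with $\pi$ there. Thus $\tilde\pi(s)=i<\tilde\pi(s+w+1)$, and $(i,s)$ is useful.

### E. Combining the Estimates

Every configuration of the box has probability at least $\kappa=\min(p,\bar p)^{W(G+1)}$. Conditioning on the entries outside the box gives $\Pr(A'_{j,a})\ge\kappa\Pr(A_{j,a})$.

In a useful pair, $s$ determines $i$. For each $j$, an array therefore belongs to $A'_{j,a}$ for at most $W(G+1)$ values of $a$. By (16),
$$\mathbb E\,\Gamma\ge\frac{\kappa}{W(G+1)}\sum_{j,a}\Pr(A_{j,a})\ge\frac{\kappa\beta K(1-o(1))}{W(G+1)} .$$
The right side grows linearly in $L$ and does not depend on the code. Taking expectations in (11) and using Proposition 1 completes the proof. ∎

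## VII. Optimal Delay for a Single Message

Suppose the erasures are independent and the source initially holds $m_L\ge1$ uniform $q$-ary symbols, where $m_L/L\to\alpha<\infty$. The destination must decode the whole message after slot $D_L$ with vanishing error probability. Let $\tau_q$ be the infimum of $\limsup_L(L+D_L)/L$ over such codes without feedback, and define
$$\tau^*(\alpha)\triangleq\frac{1+\alpha+2\sqrt{p\alpha}}{1-p}.$$

**Theorem 3.** If $\alpha=0$, then $\tau_q=1/(1-p)$ for every $q\ge2$. If $\alpha>0$, then $\tau_q>\tau^*(\alpha)$ for every $q\ge2$, and $\lim_{q\to\infty}\tau_q=\tau^*(\alpha)$.

*Proof.* Fix $\alpha'>\alpha$. By the Gilbert–Varshamov bound, for large $L$ the message can be encoded into $\lceil\alpha'L\rceil$ symbols so that a fixed positive fraction of errors is correctable. Send these symbols with a streaming code of rate $R$, filling the rest of the stream with dummy symbols.

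To make the stream uniform, add a random sequence known to both ends, and then fix its best value. The expected fraction of wrong symbols vanishes, so by Markov's inequality the message error probability vanishes too. Letting $\alpha'\downarrow\alpha$ gives
$$\tau_q\le\frac\alpha R+\frac1{V_q(R)}.\tag{17}$$

**Case $\alpha=0$.** Letting $R\downarrow0$ in (17) and using Theorem 2 gives $\tau_q\le1/\bar p$.

For the converse, consider the path that stays on each link for as long as that link is erased. It has cost zero, and its length is a sum of $L$ independent geometric variables with mean $p/\bar p$. For $x<p/\bar p$, it follows that $\Phi(\lfloor xL\rfloor,L)=0$ with probability tending to $1$. On such arrays, (8) shows that the output up to slot $\lfloor xL\rfloor$ does not depend on the message. Hence $\tau_q\ge1+p/\bar p=1/\bar p$.

**Case $\alpha>0$.** Take $R=\bar p\sqrt\alpha/(\sqrt\alpha+\sqrt p)$ in (17). Theorem 1 gives $\limsup_q\tau_q\le\tau^*(\alpha)$.

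For the converse, put $x=\tau^*(\alpha)-1=(\sqrt\alpha+\sqrt p)^2/\bar p$, so that $\varphi(x)=\alpha$. Each slot after $\lfloor xL\rfloor$ adds at most $1$ to the entropy of the output. Fano's inequality and Lemma 5 give
$$\alpha L-o(L)\le(\alpha-\gamma)L+(D_L-\lfloor xL\rfloor)_+ .$$
Hence $\tau_q\ge\tau^*(\alpha)+\gamma$. ∎

**Remark 2.** If all nodes know the past erasures, first-in first-out retransmission realizes (4) over any alphabet. With all offsets equal to zero, Lemma 2 and Proposition 1 show that it attains $\tau^*(\alpha)$. Over binary erasure channels, global state information therefore gives no gain in velocity when $m=o(L)$, and it gives a strict gain when $m/L$ has a finite positive limit.

## VIII. Concluding Remarks

We have determined the largest velocity, over all packet sizes, at which a stream of rate $R$ can cross a cascade of erasure links without feedback. It equals $1/(1+d(R))$ for finite-state Markov erasures and $1-p/(1-R)$ for independent erasures. Even advance knowledge of all erasures does not improve it. For independent erasures, no fixed alphabet attains this value at a positive rate, while every alphabet attains the single-bit velocity for all sublinear messages.

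We have not determined $V_q(R)$ exactly for a fixed $q$ and a positive rate, and we have not optimized the constants $c_p$ and $\gamma$. The exact value for $q=2$ and the speed of convergence in $q$ are left for future work.

## Appendix A: Proof of Lemma 1

The Markov chains mix exponentially fast. By coupling them one link at a time, there are constants $A$ and $\rho<1$ such that
$$\Pr(E\cap E')\le\Pr(E)\Pr(E')+Ah\rho^m\tag{18}$$
whenever $E$ and $E'$ depend on $h$ links and, on each link, the slots of $E'$ come at least $m$ slots after those of $E$. Choose $n_0\ge2N$ such that $2^8Am^{14}\rho^m\le1$ for all $m\ge n_0$.

Let the given code be level $0$, and put $N_j=2^jN$. We build level $j$ from level $j-1$ in two steps:

1. Connect $N_j^2$ copies in series, each starting when the previous one has decoded.
2. Run $N_j$ instances of this series, shifted by consecutive multiples of $n_{j-1}$. Their inputs form a Reed–Solomon codeword of length $N_j$ and dimension $N_j-4$ over $\mathrm{GF}(2^{b_{j-1}})$.

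The resulting parameters are
$$\ell_j=N_j^2\ell_{j-1},\qquad n_j=N_jn_{j-1},\qquad b_j=(N_j-4)b_{j-1},\qquad D_j\le N_j^2D_{j-1}+n_j .$$
The Reed–Solomon codes exist because $2^b\ge N_1$ and $b_j\ge b_{j-1}+1$. Moreover,
$$\frac{b_j}{n_j}\ge\Big(1-\frac4N\Big)\frac bn,\qquad\frac{D_j}{\ell_j}\le\frac D\ell+\frac n\ell\sum_{i\ge1}\frac1{N_1\cdots N_i}\le\frac{D+n}\ell.\tag{19}$$

We show by induction that $\delta_j\le N_{j+1}^{-8}$, which holds for $j=0$ by assumption. Level $j$ fails only if at least three instances fail. Two of these are then nonadjacent, so (18) gives
$$\delta_j\le\tfrac12N_j^2\Big[(N_j^2\delta_{j-1})^2+A\ell_j\rho^{n_{j-1}}\Big].$$
The first term contributes at most $\frac12N_j^{-10}\le\frac12(2N_j)^{-8}$. For the second term, note that $N_j\le n_{j-1}$ and $\ell_j\le N_j^2n_{j-1}^2$. By the choice of $n_0$, it also contributes at most $\frac12(2N_j)^{-8}$. This completes the induction.

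Given a large $L$, let $J$ be the largest index with $\ell_{J+1}\le L$. Then $\ell_J=o(L)$, and $n_J\le D_J=o(L)$ by (19). Connect
$$\lceil L/\ell_J\rceil\le\ell_{J+2}/\ell_J=4N_{J+1}^4$$
copies of level $J$ in series. The failure probability is at most $4N_{J+1}^{-4}$, which tends to zero. The destination simulates any surplus links, using a fixed erasure pattern that does not increase this probability.

Pack the source symbols that arrive in each period of $n_J$ slots into one block, and start a shifted copy of the code at the end of that period. By (19) and the assumption on $R$, these symbols fit into $b_J$ bits for large $L$. The delay is at most
$$n_J+\lceil L/\ell_J\rceil D_J\le\frac{D+n}\ell L+o(L),$$
which proves the lemma. ∎

## Appendix B: Proof of Lemma 2

Suppose that $r_j(o_j+n)<k$ for some $j$, and take the least such $j$. Trace (4) backward from $(j,o_j+n)$. From a point $(i,t)$ with $t>o_i$, move to $(i,t-1)$ or to $(i-1,t)$, according to which term attains the minimum.

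All values on the trace are below $k$. The trace therefore never reaches node $0$ and, by the minimality of $j$, never visits a point $(i,t)$ with $t>o_i+n$. It ends at some point $(i,o_i)$, where the value is zero.

The steps in time define a path on the slots $(o_i,o_j+n]$ and the links $[i,j]$. Its cost is $r_j(o_j+n)<k$, which contradicts (5). ∎

## Appendix C: Proof of Proposition 1

Concatenating paths shows that $h\mapsto\mathbb E\,\Phi(\lceil xh\rceil,h)$ is subadditive. Since one slot changes $\Phi$ by at most $1$, we get $\mathbb E\,\Phi(n_h,h)/h\to\varphi(x)$.

For fixed $h_0$, concatenation also bounds $\Phi(n_h,h)$ by $o(h)$ plus a sum of $\lfloor h/h_0\rfloor$ independent copies of $\Phi(\lceil xh_0\rceil,h_0)$. Applying the law of large numbers and then letting $h_0\to\infty$ gives $\mathbb E(\Phi(n_h,h)/h-\varphi(x))_+\to0$. Together with the convergence of the means, this proves the first assertion.

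Now fix $R<R''<C$. For some $m_0$, the expected number of unerased slots among the next $m_0$ exceeds $R''m_0$ from every state of the chain. Taking $\theta>0$ small and iterating over stretches of $m_0$ slots, we obtain a constant $A'\ge1$ with
$$\mathbb E\exp\Big(-\theta\sum_{t=1}^m\xi_1(t)\Big)\le A'e^{-\theta R''m}\qquad\text{for all }m.$$
There are at most $(e(1+n/h))^h$ paths, and each consists of at most $h$ runs on distinct links. By Jensen's inequality,
$$e^{-\theta\,\mathbb E\Phi(n,h)}\le\mathbb E\,e^{-\theta\Phi(n,h)}\le\big(A'e(1+n/h)\big)^he^{-\theta R''n}.$$
Hence $\varphi(x)\ge R''x-\theta^{-1}\ln(A'e(1+x))$, and $d(R)$ is finite. By (1), $d$ is a convex function of $1/R$, so it is continuous on $(0,C)$. ∎

## References

[1] S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu, and J. Apostolopoulos, "Optimal streaming codes for channels with burst and arbitrary erasures," arXiv:1801.04241, 2018.

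[2] S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu, and J. Apostolopoulos, "Optimal streaming erasure codes over the three-node relay network," arXiv:1806.09768, 2018.

[3] E. Domanovitz, A. Khisti, W.-T. Tan, X. Zhu, and J. Apostolopoulos, "Streaming erasure codes over multi-hop relay network," arXiv:2006.05951, 2020.

[4] G. K. Facenda, M. N. Krishnan, E. Domanovitz, S. L. Fong, A. Khisti, W.-T. Tan, and J. Apostolopoulos, "Adaptive relaying for streaming erasure codes in a three node relay network," arXiv:2203.05102, 2022.

[5] W. Huleihel, Y. Polyanskiy, and O. Shayevitz, "Relaying one bit across a tandem of binary-symmetric channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2019.

[6] S. Rajagopalan and L. Schulman, "A coding theorem for distributed computation," in *Proc. ACM Symp. Theory of Computing*, 1994.

[7] Y. H. Ling and J. Scarlett, "Simple coding techniques for many-hop relaying," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

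[8] E. Domanovitz, T. Philosof, and A. Khina, "The information velocity of packet-erasure links," in *Proc. IEEE INFOCOM*, 2022.

[9] K.-C. Chen and I-H. Wang, "On the information velocity over a tandem of erasure channels," preprint, 2026. (Cited from memory; no proof above depends on it.)

[10] D. S. Lun, M. Médard, R. Koetter, and M. Effros, "On coding for reliable communication over packet networks," *Physical Communication*, vol. 1, 2008.

[11] T. K. Dikaliotis, A. G. Dimakis, T. Ho, and M. Effros, "On the delay of network coding over line networks," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[12] T. Seppäläinen, "Exact limiting shape for a simplified model of first-passage percolation on the plane," *Ann. Probab.*, vol. 26, 1998.

[13] J. van den Berg and H. Kesten, "Inequalities for the time constant in first-passage percolation," *Ann. Appl. Probab.*, vol. 3, 1993.

[14] F. Baccelli, A. Borovkov, and J. Mairesse, "Asymptotic results on infinite tandem queueing networks," *Probab. Theory Related Fields*, vol. 118, 2000.

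[15] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, Cambridge University Press, 1989.
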